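# Tensorial symmetries and the persistence of non-thermal distributions in optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sardelis, Makris, Musslimani and Christodoulides proposed that a cubic lattice relaxes to a Rayleigh-Jeans (RJ) distribution whenever its mixing tensor has quasi-Hermiticity and permutation symmetry. We prove that this hypothesis is false, and that the two symmetries place essentially no restriction on the long-distance distribution. For any bounded modal power profile, we construct an open set of finite-range, translation-invariant lattices with both symmetries in which random-phase input retains that profile to any prescribed accuracy. The bounds hold at all propagation distances, uniformly in the number of modes, and the nonlinear energy stays small throughout. For Gaussian input with a continuous positive profile, the retention holds mode by mode. We also give counterexamples with a three-site nonlinearity, with arbitrarily small coupling, and inside the nearest-neighbor family on which the hypothesis was tested. Finally, we exhibit a lattice that conserves only power and in which every solution condenses into one supermode instead of reaching equipartition.

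## I. Introduction

Optical thermodynamics describes highly multimode nonlinear systems through two conserved quantities, power and energy [1,2]. It predicts that weak wave mixing drives the modal occupancies to an RJ distribution. This has been observed in multimode fibers [3], and the outcome has been argued to be insensitive to the form of the nonlinearity [4]. Sardelis et al. [5] recently expressed this expectation in terms of the fourth-order mixing tensor of a cubic lattice. They identified two tensorial symmetries, tied to the two conservation laws, and put forward the hypothesis that these symmetries imply RJ thermalization. Their evidence consists of simulations of five local lattices and of random tensors.

Several obstacles to thermalization are known. A diagonal tensor does not mix the modes at all [5], and integrability [6] or additional invariants [7,8] change the final state. Band gaps [9], small overlaps with a nonlinear defect [10] and strongly nonlocal responses [11] slow the relaxation. Exact four-wave resonances in the Kerr chain can be arrested, although quasi-resonances then take over [12]. On the other hand, the RJ form has been reported to survive strong Kerr nonlinearity, with renormalized parameters [13]. These works leave open the substantive form of the hypothesis, namely that a generic local lattice with both symmetries eventually reaches some RJ distribution.

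In this paper we disprove that statement. We show that any bounded profile can be retained forever, approximately, by an open set of local lattices. No genericity assumption can therefore repair the hypothesis, and neither can a renormalization of the temperature and chemical potential. Our construction uses three classical ideas: conserved Lyapunov functionals [14], block-averaged interactions of Kac type [15], and quadratic penalties for imposing constraints [16]. The new step is a local penalty that is small on random-phase input and controls the whole spectrum. All results are analytical.

Section II sets up the equations, and Sec. III collects properties of RJ distributions. Section IV contains the main theorem. Section V treats short range and weak coupling, and Sec. VI treats the nearest-neighbor family of Ref. [5]. Section VII concerns broken symmetries. Two appendices supply the remaining derivations.

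## II. Governing equations

### A. Dynamics in local base

We consider

$$
i\frac{dA_n}{dz}+A_{n-1}+A_{n+1}+\frac{\partial H_{\rm NL}}{\partial A_n^*}=0,\qquad n=1,\dots,M, \tag{1}
$$

with $A_n=0$ outside the lattice. Here $H_{\rm NL}$ is a real quartic form, invariant under a global phase change. Equation (1) conserves $P=\sum_n|A_n|^2$ and $H=H_0+H_{\rm NL}$, where $H_0=2\,\mathrm{Re}\sum_nA_n^*A_{n+1}$. In particular, its solutions are global.

A *finite-range* nonlinearity is a real-valued form

$$
H_{\rm NL}=\sum_{n\in\mathbb Z}\sum_{\alpha\in\mathbb Z^3}t_\alpha A_n^*A_{n+\alpha_1}A_{n+\alpha_2}A^*_{n+\alpha_3},
$$

with finitely many nonzero $t_\alpha$, all independent of $M$. Its coupling strength is $\Lambda=\sum_\alpha|t_\alpha|$. Hölder's inequality gives

$$
|H_{\rm NL}|\le\Lambda N_4,\qquad N_4\equiv\sum_n|A_n|^4. \tag{2}
$$

### B. Formulation in modal space

The coupling matrix $\mathbb M$ has eigenvalues and supermodes

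$$
\epsilon_j=2\cos\theta_j,\qquad \psi_n^{(j)}=\sqrt{\frac{2}{M+1}}\,\sin n\theta_j,\qquad \theta_j=\frac{j\pi}{M+1}.
$$

With $\bar j=M+1-j$, we have $\epsilon_{\bar j}=-\epsilon_j$ and $\psi_n^{(\bar j)}=(-1)^{n+1}\psi_n^{(j)}$. The expansion $A_n=\sum_jc_j\psi_n^{(j)}$ turns Eq. (1) into

$$
i\frac{dc_j}{dz}+\epsilon_jc_j+\sum_{k,l,m}T_{j,k,l,m}\,c_kc_lc_m^*=0,\qquad
T_{j,k,l,m}=\frac12\frac{\partial^4H_{\rm NL}}{\partial c_j^*\,\partial c_k\,\partial c_l\,\partial c_m^*}.
$$

Since $H_{\rm NL}$ is real and derivatives commute,

$$
T_{j,k,l,m}=T^*_{l,m,j,k},\qquad T_{j,k,l,m}=T_{m,l,k,j}. \tag{3}
$$

These are the quasi-Hermiticity and permutation symmetries of Ref. [5]. Every lattice of the form (1) has both.

### C. Initial ensembles and distances

*Random-phase input* has deterministic amplitudes $|c_j(0)|$ and independent uniform phases, as in Ref. [5]. *Gaussian input* has independent centered circular Gaussian $c_j(0)$. We write $I_j(z)=\langle|c_j(z)|^2\rangle$ and $p=\langle P\rangle/M$. Rescaling $A$ by $\sqrt p$ multiplies the nonlinear coefficients by $p$, so we may set $p=1$ in proofs.

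For a real polynomial $\phi$, put $u=\phi(\mathbb M)A(0)$ and $\Sigma=\sum_j\phi(\epsilon_j)^2I_j(0)$. In both ensembles $\langle|u_n|^4\rangle\le2\langle|u_n|^2\rangle^2$ and $\sum_n\langle|u_n|^2\rangle=\Sigma$. The bound on the supermodes then gives

$$
\langle|u_n|^2\rangle\le\frac{2\Sigma}{M},\qquad \Big\langle\sum_n|u_n|^4\Big\rangle\le\frac{4\Sigma^2}{M}. \tag{4}
$$

The instantaneous and averaged spectra are the probability measures

$$
\nu_z=\frac1P\sum_j|c_j(z)|^2\delta_{\theta_j},\qquad \bar\nu_z=\frac1{pM}\sum_jI_j(z)\,\delta_{\theta_j}
$$

on $[0,\pi]$. We compare spectra either in the $\ell^1$ norm of their weights or through

$$
D(\nu,\nu')^2=\sum_{s\ge1}\frac{[m_s(\nu)-m_s(\nu')]^2}{s^2},\qquad m_s(\nu)=\int\cos s\theta\,d\nu.
$$

By Parseval's identity, $D$ is $\sqrt{\pi/2}$ times the $L^2$ distance between the cumulative power distributions. It metrizes weak convergence, and $D(\nu,\nu')\le2\|\nu-\nu'\|_1$.

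## III. Rayleigh-Jeans distributions: an overview

An RJ distribution is a positive vector of the form $-T/(\epsilon_j+\mu)$. We normalize it to unit sum, denote it by $r$, and identify it with a measure on the points $\theta_j$. Both signs of $T$ are allowed, as is the equipartition limit. The weights $r_j$ are monotone in $j$.

For normalized weights $v$, define the mirror overlap $\mathcal O(v)=\sum_j\sqrt{v_jv_{\bar j}}$. Let $\pi_x$, for $-1\le x\le1$, be the probability measure with moments $m_s=x^s$. It is the Poisson kernel when $|x|<1$, and a point mass at a band edge when $|x|=1$.

**Lemma 1.** Every RJ distribution with $M\ge2$ satisfies

$$
\sum_j\epsilon_j^2r_j\ge2-\frac2M,\qquad \mathcal O(r)^2\le1-\frac{2m_1(r)^2}{1+m_2(r)}. \tag{5}
$$

Every weak limit of RJ distributions as $M\to\infty$ is one of the $\pi_x$. In particular, $m_2(r)-m_1(r)^2\to0$ uniformly in $r$.

The proof is in Appendix A.

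## IV. Lattices that retain a prescribed distribution

### A. Construction and main result

Fix a target probability measure $\nu$ on $[0,\pi]$, with moments $m_s=m_s(\nu)$, and an integer $R\ge1$. Define

$$
q_{s,n}=\mathrm{Re}(A_n^*A_{n+s})-m_s|A_n|^2,\qquad
\bar q_{s,n}=\frac1R\sum_{l=0}^{R-1}q_{s,n+l},\qquad
W=\sum_{s=1}^R\frac1{s^2}\sum_{n\in\mathbb Z}\bar q_{s,n}^{\,2}.
$$

Thus $W$ measures how far the local field correlations depart from those of the target. Each of its terms involves at most $2R$ consecutive sites. We take

$$
H_{\rm NL}=\pm\frac1p\Big(\sqrt R\,W+\frac{N_4}{\sqrt R}\Big)+H', \tag{6}
$$

where either sign is allowed, and $H'$ is **any** finite-range nonlinearity with $\Lambda\le1/(2p\sqrt R)$. The family (6) therefore contains an open ball of finite-range lattices, all obeying Eq. (3).

**Theorem 1.** Let $M\ge R^2$. Consider random-phase input with $I_j(0)\le Bp$ for all $j$ and $D(\bar\nu_0,\nu)\le R^{-1/2}$. For every lattice (6),

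$$
\Big\langle\sup_{z\in\mathbb R}D(\nu_z,\nu)\Big\rangle\le\frac{31B}{\sqrt R},\qquad
\Big\langle\sup_{z\in\mathbb R}|H_{\rm NL}(z)|\Big\rangle\le\frac{100B^2}{\sqrt R}\,pM. \tag{7}
$$

For Gaussian input under the same conditions, the second bound also holds. In both ensembles, $\sup_zD(\bar\nu_z,\nu)\le31B/\sqrt R$.

The constants are not optimized. Since $H_{\rm NL}$ has a fixed sign, the second bound also controls $|H_0(z)-H_0(0)|$. For large $R$ the linear energy is thus almost conserved at all distances, which is the condition of weak nonlinearity used in Ref. [5].

### B. Proof

Set $p=1$, so that $B\ge1$, and let $e=|H_{\rm NL}|/M$. By Eq. (2), $H_{\rm NL}$ has the sign chosen in Eq. (6), and

$$
\sqrt R\,W+\frac{N_4}{2\sqrt R}\le Me\le\sqrt R\,W+\frac{3N_4}{2\sqrt R}. \tag{8}
$$

*Step 1: the nonlinear energy cannot grow much.* Put

$$
S_s=\sum_nq_{s,n}=\sum_n\bar q_{s,n},\qquad Y^2=\frac1{M^2}\sum_{s=1}^R\frac{S_s^2}{s^2}.
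$$

For each $s$, at most $M+R-1\le2M$ of the $\bar q_{s,n}$ are nonzero. The Cauchy-Schwarz inequality gives $W\ge MY^2/2$. Hence

$$
Y^2\le\frac{2e}{\sqrt R},\qquad 2Y\le\frac{\sqrt R\,Y^2}{4}+\frac4{\sqrt R}\le\frac e2+\frac4{\sqrt R}. \tag{9}
$$

Now $H_0=2S_1+2m_1P$ and $|S_1|\le MY$. Conservation of $H$ and $P$ yields

$$
e(z)-e(0)\le2Y(z)+2Y(0)\le\frac{e(z)+e(0)}2+\frac8{\sqrt R}.
$$

Every solution therefore satisfies

$$
\sup_ze(z)\le3e(0)+\frac{16}{\sqrt R}. \tag{10}
$$

*Step 2: the initial nonlinear energy is small.* Appendix B shows that $\langle W(0)\rangle\le22B^2M/R$. Equation (4) gives $\langle N_4(0)\rangle\le4M$. By Eq. (8), $\langle e(0)\rangle\le28B^2/\sqrt R$. Together with Eq. (10), this proves the second bound in Eq. (7).

*Step 3: the nonlinear energy controls the spectrum.* Let $Q_s=\sum_j\cos(s\theta_j)|c_j|^2$, and let $\tilde A$ be the odd, $(2M+2)$-periodic extension of $A$. Multiplying each $c_j$ by $\cos s\theta_j$ replaces $A_n$ by $(\tilde A_{n+s}+\tilde A_{n-s})/2$. For $s\le R$ it follows that $Q_s-m_sP=S_s-b_s$, where

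$$
b_s=\frac12\sum_{n+n'=s}A_n^*A_{n'}+\frac12\sum_{n+n'=2M+2-s}A_n^*A_{n'}.
$$

Each sum involves fewer than $s$ sites, so $|b_s|\le\sqrt{sN_4}$. Using Eq. (8) and $M\ge R^2$,

$$
\frac1{M^2}\sum_{s=1}^R\frac{b_s^2}{s^2}\le\frac{RN_4}{M^2}\le\frac{2e}{\sqrt R}.
$$

For $s>R$ we use $|Q_s-m_sP|\le2P$ and $\sum_{s>R}s^{-2}\le1/R$. The triangle inequality and Eq. (9) now give

$$
\frac PM\,D(\nu_z,\nu)\le2\Big(\frac{2e(z)}{\sqrt R}\Big)^{1/2}+\frac{2P}{M\sqrt R}.
$$

Take the supremum over $z$ and average. By Jensen's inequality and Step 2, the result is at most $(2\sqrt{200}\,B+2)/\sqrt R\le31B/\sqrt R$.

For random-phase input $P=M$, which proves the first bound in Eq. (7). In both ensembles $D(\bar\nu_z,\nu)\le\langle(P/M)D(\nu_z,\nu)\rangle$, which proves the last assertion. ∎

### C. Failure of thermalization

**Corollary 1.** Suppose that $I_j(0)\le Bp$ and that $\bar\nu_0$ converges weakly, as $M\to\infty$, to a measure $\nu$ different from every $\pi_x$. For every sufficiently large fixed $R$ and every lattice (6),

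$$
\liminf_{M\to\infty}\ \inf_{z\in\mathbb R}\ \inf_{r\ {\rm RJ}}D(\bar\nu_z,r)>0.
$$

*Proof.* The family $\{\pi_x\}$ is compact, so its distance $\Delta$ from $\nu$ is positive. By Theorem 1 and Lemma 1, the left side is at least $\Delta-31B/\sqrt R$. ∎

This covers both inputs used in Ref. [5]. A uniform distribution on a proper subinterval is not a Poisson kernel. The linear input $I_j(0)\propto\epsilon_j-\min_i\epsilon_i$ has $B=2$ and limiting density $(1+\cos\theta)/\pi$. Its moments are $m_1=1/2$ and $m_2=0$, so

$$
\Delta\ge\min_x\max\{|x-\tfrac12|,\ x^2/2\}>0.08.
$$

For Gaussian input the conclusion can be sharpened to individual modes.

**Corollary 2.** Let $d\nu=f(\theta)\,d\theta/\pi$ with $f$ continuous and positive, and take Gaussian input with $I_j(0)\propto f(\theta_j)$. Given $\delta>0$, there are $R$ and $M_0$ such that every lattice (6) with $M\ge M_0$ satisfies

$$
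\sup_z\sum_j|I_j(z)-I_j(0)|\le\delta\,pM.
$$

*Proof.* Set $p=1$, $t_j=I_j(z)/I_j(0)$ and $f_M=M^{-1}\sum_jf(\theta_j)$. Then $f_M\to1$, and $B=2\max f$ is admissible for large $M$.

By Liouville's theorem, the differential entropy of the ensemble keeps its initial value $\sum_j\ln[\pi\mathrm e\,I_j(0)]$. Independent Gaussians maximize entropy at given occupancies, so $\sum_j\ln t_j\ge0$.

Next, $M^{-1}\sum_jt_j=f_M\int f^{-1}d\bar\nu_z$, while $\int f^{-1}d\nu=1$. Since $1/f$ is continuous, Theorem 1 makes $M^{-1}\sum_jt_j\le1+\eta$ for all $z$, once $R$ and then $M$ are large. Here $\eta>0$ is arbitrary. It follows that

$$
\frac1{2M}\sum_j(1-t_j)_+^2\le\frac1M\sum_j(t_j-1-\ln t_j)\le\eta.
$$

Conservation of power finally gives

$$
\sum_j|I_j(z)-I_j(0)|=2\sum_jI_j(0)(1-t_j)_+\le2BM\sqrt{2\eta}.\qquad∎
$$

## V. Filtered Kerr lattices

The lattices (6) have a large range and large coefficients. We now show that each of these features can be removed separately. Let

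$$
H_{\rm NL}=\lambda\sum_{n=1}^M|u_n|^4,\qquad u=\phi(\mathbb M)A,
$$

where $\phi$ is a real polynomial. This interaction is local, and translation invariant away from the ends. With $\phi_j=\phi(\epsilon_j)$, its tensor is a reweighted Kerr tensor,

$$
T_{j,k,l,m}=2\lambda\,\phi_j\phi_k\phi_l\phi_m\sum_n\psi_n^{(j)}\psi_n^{(k)}\psi_n^{(l)}\psi_n^{(m)}.
$$

The Cauchy-Schwarz inequality gives

$$
|H_{\rm NL}|\ge\frac{|\lambda|}M\Big(\sum_j\phi_j^2|c_j|^2\Big)^2. \tag{11}
$$

### A. Case I: a three-site nonlinearity

**Theorem 2.** Let $u_n=A_{n-1}+A_{n+1}-\epsilon_*A_n$ and $\lambda p=w^{-3}$, with $\epsilon_*$ real and $w>0$. Take random-phase input supported on the modes with $|\epsilon_j-\epsilon_*|\le w$. Then, for every $M$,

$$
\sup_z\sum_j(\epsilon_j-\epsilon_*)^2I_j(z)\le3w^2P,\qquad \Big\langle\sup_zH_{\rm NL}\Big\rangle\le8wP.
$$

For $\epsilon_*=0$, every RJ distribution satisfies $\|\bar\nu_z-r\|_1\ge1-1/M-3w^2/2$ at all $z$.

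*Proof.* Set $p=1$, $e=H_{\rm NL}/M$ and $V=\int(2\cos\theta-\epsilon_*)^2d\nu_z$. Since $|H_0/M-\epsilon_*|\le\sqrt V$, energy conservation gives $e(z)\le e(0)+w+\sqrt{V(z)}$.

By Eq. (11), $\sqrt V\le(w^3e)^{1/4}\le(3w+e)/4$. Hence $3e(z)\le4e(0)+7w$. Equation (4) gives $\langle e(0)\rangle\le4w$. Thus $\langle\sup_z e\rangle\le8w$, and $\langle\sup_z V\rangle\le\sqrt8\,w^2$ by Jensen's inequality.

The last assertion follows from the first inequality in Eq. (5), because $0\le\epsilon_j^2\le4$. ∎

### B. Case II: arbitrarily weak coupling

Let $L\ge101$ be odd, and let $u_n$ be the mean of $\tilde A$ over the $L$ sites centered at $n$. The corresponding filter is

$$
\phi(2\cos\theta)=\frac{\sin(L\theta/2)}{L\sin(\theta/2)}.
$$

Put $\theta_*=2\pi/L$ and choose $\lambda p=-10^4\theta_*^2$. The coupling strength is $|\lambda|$, and $|\lambda|p\to0$ as $L\to\infty$.

**Theorem 3.** Let $M\ge100L$, and take any random-phase input supported on $|\theta_j-\theta_*|\le\theta_*/100$. Then $\langle\sup_z|H_{\rm NL}|\rangle\le1.03\,\theta_*^2P$. Moreover,

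$$
\|\bar\nu_z-r\|_1\ge\tfrac15
$$

for every $z$ and every RJ distribution $r$.

*Proof.* Set $p=1$. The conserved quantity

$$
\mathcal E=2P-H=\sum_j4\sin^2(\theta_j/2)\,|c_j|^2+|H_{\rm NL}|
$$

is a sum of nonnegative terms. On the input band, $|\sin(L\theta/2)|\le\pi/100$ and $L\sin(\theta/2)\ge L\theta/\pi\ge1.98$. Therefore $|\phi|\le0.02$ there, and Eq. (4) gives

$$
\langle\mathcal E\rangle/M\le(1.01\,\theta_*)^2+4|\lambda|(0.02)^4\le1.03\,\theta_*^2.
$$

This proves the energy bound.

Equation (11) and Jensen's inequality imply $\int\phi^2d\bar\nu_z\le0.0102$. Since $\phi\ge2/\pi$ for $\theta\le\pi/L$, this region carries a power fraction of at most $0.026$. For $\theta>2\theta_*$ we have $4\sin^2(\theta/2)\ge3.99\,\theta_*^2$, so that region carries at most $0.26$.

Let $J=\lfloor(M+1)/L\rfloor$. Define $g_j=-4$ for $j\le J$, $g_j=1$ for $J<j\le4J+3$, and $g_j=0$ otherwise. The two bounds above give

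$$
\int g\,d\bar\nu_z\ge1-0.26-5(0.026)=0.61.
$$

If $r_j$ is nonincreasing, then $\sum_jg_jr_j\le0$, because $3J+3\le4J$. If it is nondecreasing, then $\sum_jg_jr_j\le(4J+3)/M\le0.05$. The values of $g$ lie in an interval of length $5$, so $\|\bar\nu_z-r\|_1\ge0.56/2.5>1/5$. ∎

The order of $\lambda$ is the smallest for which the level sets of $P$ and $H$ can exclude RJ states. To see this, suppose that $|H_{\rm NL}|\le\Lambda N_4$. At fixed $P$, the states with exactly RJ occupancies form a connected set. Its closure contains the two extreme supermodes, for which $N_4\le2pP$. Every energy with $|H|<(\epsilon_1-2\Lambda p)P$ is therefore attained by an RJ state. For large $M$, this range contains the mean energy of the above input as soon as $\Lambda p$ is a sufficiently small multiple of $\theta_*^2$.

## VI. A nearest-neighbor lattice with a hidden symmetry

The hypothesis also fails within the five-parameter family of Ref. [5], at arbitrarily low power. In the notation of that paper, choose $g=b_1=b_2=0$ and $a_1=a_2=a>0$. The two nonlinearities involved were simulated there separately, as Cases I and II. Their sum is

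$$
H_{\rm NL}=\frac a2\sum_nh_n^2,\qquad h_n=2\,\mathrm{Re}(A_n^*A_{n+1}),
$$

and Eq. (1) becomes

$$
\frac{dA_n}{dz}=i(1+ah_{n-1})A_{n-1}+i(1+ah_n)A_{n+1}. \tag{12}
$$

This lattice conserves the additional quantity

$$
K=\sum_n(-1)^{n+1}A_n^2=\sum_jc_jc_{\bar j}.
$$

Indeed, each bond contributes to $dK/dz$ twice, with opposite signs. The invariant is a classical bosonic analogue of $\eta$ pairing [17], and a related $SU(1,1)$ structure is known in stochastic heat conduction [18].

**Theorem 4.** Fix $x,\kappa\in(0,1)$ with $\kappa^2>(1-x^2)/(1+x^2)$. There are $\delta>0$ and $M_0$ with the following property. Suppose that $M\ge M_0$, $0<ap\le\delta$, and the random-phase input satisfies

$$
m_1(\bar\nu_0)\le-x,\qquad \langle|K(0)|\rangle\ge\kappa P.
$$

Then $\|\bar\nu_z-r\|_1\ge\delta$ for every $z$ and every RJ distribution $r$.

*Proof.* We have $0\le H_{\rm NL}\le2aN_4$, so Eq. (4) gives $\langle H_{\rm NL}(0)\rangle\le8apP$. Since $H_0(z)\le H$, it follows that $m_1(\bar\nu_z)\le-x+4\delta$. Conservation of $K$ and the Cauchy-Schwarz inequality give $\mathcal O(\bar\nu_z)\ge\kappa$.

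Suppose that $\|\bar\nu_z-r\|_1<\delta$. For normalized weights,

$$
|\mathcal O(v)-\mathcal O(r)|\le2\|\sqrt v-\sqrt r\|_2\le2\|v-r\|_1^{1/2}.
$$

Hence $m_1(r)\le-x+5\delta$ and $\mathcal O(r)\ge\kappa-2\sqrt\delta$. For small $\delta$, Lemma 1 then implies

$$
(\kappa-2\sqrt\delta)^2\le\frac{1-(x-5\delta)^2}{1+(x-5\delta)^2}+o(1),
$$

where $o(1)\to0$ as $M\to\infty$, uniformly in $r$. This contradicts the choice of $x$ and $\kappa$ when $\delta$ is small and $M$ is large. ∎

For example, put $4/5$ of the power in a mode $j$ with $\epsilon_j\le-1.8$, and $1/5$ in the mode $\bar j$. For all phases, $|K|=0.8P$ and $m_1\le-0.54$. The condition holds because $0.64>0.55>(1-0.54^2)/(1+0.54^2)$. Since the inequality is strict, a small fixed fraction of the power may also be spread arbitrarily over the other modes.

## VII. Lattices with broken tensorial symmetries

Reference [5] also proposes that equipartition is the equilibrium of a lattice that retains only quasi-Hermiticity. This fails as well. Consider, with $\gamma>0$,

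$$
i\frac{dA_n}{dz}+A_{n-1}+A_{n+1}+v_nA_n=0,\qquad v_n=\gamma\,\mathrm{Im}\,[A_n^*(A_{n-1}+A_{n+1})]. \tag{13}
$$

The nonlinearity is a lattice form of the familiar power-conserving damping associated with Pitaevskii [19]. Its tensor is

$$
T_{j,k,l,m}=\frac{\gamma}{2i}(\epsilon_k-\epsilon_m)\sum_n\psi_n^{(j)}\psi_n^{(k)}\psi_n^{(l)}\psi_n^{(m)},
$$

which is quasi-Hermitian but breaks permutation symmetry.

**Proposition 1.** For every nonzero solution of Eq. (13), all the power converges, as $z\to\infty$, into a single supermode. That mode satisfies $\epsilon_j\ge H_0(0)/P$.

*Proof.* Direct differentiation gives

$$
\frac{d|A_n|^2}{dz}=-\frac{2v_n}\gamma,\qquad \frac{dH_0}{dz}=\frac2\gamma\sum_nv_n^2.
$$

The orbit stays on a sphere, so its limit set is nonempty and invariant, and $H_0$ is constant there. On that set $v\equiv0$, the evolution is linear, and $|\sum_jc_j\psi_1^{(j)}e^{i\epsilon_jz}|^2$ is independent of $z$.

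The spectrum is simple and every $\psi_1^{(j)}$ is nonzero. If two or more modes were occupied, the term with the largest frequency difference could not cancel. Each limit point is therefore a single supermode. Its eigenvalue equals $\lim_{z\to\infty}H_0/P$, which determines it uniquely and is at least $H_0(0)/P$. ∎

In particular, input with $H_0(0)>0$ leaves the lower half of the band asymptotically empty.

## VIII. Conclusion

Quasi-Hermiticity and permutation symmetry guarantee the conservation of power and energy, but they do not select the RJ distribution. Any bounded profile can be retained at all distances, to any prescribed accuracy, by an open set of finite-range lattices with both symmetries. The bounds are uniform in the lattice size, and the nonlinear energy remains small. The reason is that a term which is small in the Hamiltonian can still exclude the RJ spectrum from the energy surface. The failure persists at short range, at weak coupling, and in a nearest-neighbor lattice with a hidden invariant.

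These results do not conflict with the simulations of Ref. [5]. The lattices of Theorems 1–3 are adapted to the input profile and the power density, and Theorem 4 concerns input with substantial power in mirror modes. Whether the Kerr chain or the random-tensor model thermalizes is not decided here. A proof for either model must use more than the two symmetries and the smallness of the nonlinear energy.

## Appendix A

We prove Lemma 1. Write $r_j=\tau/(\xi-\epsilon_j)$, where $|\xi|>\epsilon_1$ and $\tau\xi>0$. Equipartition is the limit $|\xi|\to\infty$.

The sum $r_j+r_{\bar j}=2\tau\xi/(\xi^2-\epsilon_j^2)$ increases with $\epsilon_j^2$. Chebyshev's sum inequality gives

$$
\sum_j\epsilon_j^2r_j\ge\frac1M\sum_j\epsilon_j^2=2-\frac2M.
$$

Next, sum the identity $(\xi-\epsilon_j)r_j=\tau$ against $1$ and against $\epsilon_j$. This yields

$$
M\tau=\xi-2m_1,\qquad \xi m_1=1+m_2.
$$

Since $r_jr_{\bar j}=\tau(r_j+r_{\bar j})/(2\xi)$, the Cauchy-Schwarz inequality gives

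$$
\mathcal O(r)^2\le M\sum_jr_jr_{\bar j}=\frac{M\tau}\xi=1-\frac{2m_1^2}{1+m_2}.
$$

Finally, let $M\to\infty$ along a subsequence on which $\xi\to\xi_\infty$, with $2\le|\xi_\infty|\le\infty$. If $|\xi_\infty|>2$, Riemann sums give the Poisson kernel $\pi_x$ with $x+1/x=\xi_\infty$, where $x=0$ corresponds to infinite $\xi_\infty$.

If $\xi_\infty=2$, then $M^{-1}\sum_j(\xi-\epsilon_j)^{-1}$ diverges, because $(2-2\cos\theta)^{-1}$ is not integrable. For each $\eta>0$, the contribution of the modes with $\theta_j\ge\eta$ remains bounded. The limit is therefore $\pi_1$. The case $\xi_\infty=-2$ is symmetric. The uniform statement follows by compactness. ∎

## Appendix B

We prove the bound $\langle W(0)\rangle\le22B^2M/R$ used in Theorem 1. Throughout, $p=1$ and $I_j=I_j(0)$.

*Variances.* Let $G$ be a Hermitian matrix, with entries $G_{jl}$ in the supermode base. In both ensembles, independence and phase invariance give

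$$
\mathrm{Var}(A^\dagger GA)\le\sum_{j,l}I_jI_l|G_{jl}|^2\le B^2\,\mathrm{tr}\,G^2.
$$

In the local base, the matrix of $\bar q_{s,n}$ has at most $R$ diagonal entries, of modulus at most $1/R$. It has at most $2R$ off-diagonal entries, each equal to $1/(2R)$. Thus $\mathrm{tr}\,G^2\le3/(2R)$. At most $2M$ values of $n$ contribute, so

$$
\sum_n\mathrm{Var}\,\bar q_{s,n}\le\frac{3B^2M}R. \tag{B1}
$$

*Means.* Define $\Gamma_l=(M+1)^{-1}\sum_jI_j\cos l\theta_j$. Discrete orthogonality gives

$$
\sum_{l=0}^{2M+1}\Gamma_l^2=\frac1{M+1}\sum_jI_j^2\le B.
$$

For $1\le n\le M-s$, the explicit supermodes give $\langle A_n^*A_{n+s}\rangle=\Gamma_s-\Gamma_{2n+s}$ and $\langle|A_n|^2\rangle=\Gamma_0-\Gamma_{2n}$. Therefore

$$
\langle q_{s,n}\rangle=\frac M{M+1}\,[m_s(\bar\nu_0)-m_s]-\Gamma_{2n+s}+m_s\Gamma_{2n}.
$$

At the remaining $s$ sites, $|\langle q_{s,n}\rangle|\le2$ by Eq. (4). Block averaging does not increase the $\ell^2$ norm, so

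$$
\sum_n\langle\bar q_{s,n}\rangle^2\le3M[m_s(\bar\nu_0)-m_s]^2+6B+4s. \tag{B2}
$$

Add Eqs. (B1) and (B2), multiply by $s^{-2}$, and sum over $s\le R$. Since $\sum_s s^{-2}<5/3$,

$$
\langle W(0)\rangle\le\frac{5B^2M}R+3M\,D(\bar\nu_0,\nu)^2+10B+4R\le\frac{22B^2M}R.
$$

The last inequality uses $D(\bar\nu_0,\nu)^2\le1/R$, $M\ge R^2$ and $B\ge1$. ∎

## References

1. F. O. Wu, A. U. Hassan, and D. N. Christodoulides, Nat. Photonics **13**, 776 (2019).
2. K. G. Makris, F. O. Wu, P. S. Jung, and D. N. Christodoulides, Opt. Lett. **45**, 1651 (2020).
3. H. Pourbeyram et al., Nat. Phys. **18**, 685 (2022).
4. Q. Zhong, F. O. Wu, A. U. Hassan, R. El-Ganainy, and D. N. Christodoulides, Nat. Commun. **14**, 370 (2023).
5. S. S. Sardelis, K. G. Makris, Z. H. Musslimani, and D. N. Christodoulides, *Tensorial symmetries and optical lattice thermalization*, arXiv:2504.00871.
6. M. A. Selim et al., *Thermalization of the Ablowitz-Ladik lattice in the presence of non-integrable perturbations*, arXiv:2301.01244.
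7. P. Suret, S. Randoux, H. R. Jauslin, and A. Picozzi, Phys. Rev. Lett. **104**, 054101 (2010).
8. F. O. Wu et al., Phys. Rev. Lett. **128**, 123901 (2022).
9. C. Shi, T. Kottos, and B. Shapiro, Phys. Rev. Res. **3**, 033219 (2021).
10. E. Kabat, A. Y. Ramos, L. J. Fernández-Alcázar, and T. Kottos, Phys. Rev. Res. **6**, 033114 (2024).
11. A. Picozzi and J. Garnier, Phys. Rev. Lett. **107**, 233901 (2011).
12. W. Lin, Y. Zhang, and H. Zhao, *Exact resonances are not sufficient for phonon energy diffusion*, arXiv:2608.03180.
13. E. Kabat, S. Mohapatra, P. G. Kevrekidis, and T. Kottos, *Optical thermodynamics beyond the weak nonlinearity limit*, arXiv:2602.13161.
14. D. D. Holm, J. E. Marsden, T. Ratiu, and A. Weinstein, Phys. Rep. **123**, 1 (1985).
15. J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966).
16. M. Costeniuc, R. S. Ellis, H. Touchette, and B. Turkington, J. Stat. Phys. **119**, 1283 (2005).
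17. C. N. Yang, Phys. Rev. Lett. **63**, 2144 (1989).
18. C. Giardinà, J. Kurchan, and F. Redig, J. Math. Phys. **48**, 033301 (2007).
19. L. P. Pitaevskii, Sov. Phys. JETP **8**, 282 (1959).
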